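\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
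\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}

\title[Maximal algebraic subgroups over an arbitrary field]{Maximal algebraic groups of birational transformations of irrational ruled surfaces over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the maximal algebraic subgroups of $\Bir(C\times\PP^1)$ for a smooth projective curve $C$ of positive genus over any field. Over algebraically closed fields we list them up to conjugacy. This settles characteristic two and adds to the known list a family which occurs in every characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $k$ is a field of any characteristic, $k_s$ is a separable closure and $\Gamma=\Gal(k_s/k)$. Algebraic groups are smooth and of finite type. We fix a smooth connected projective curve $C$ of genus $g\geq1$ over $k_s$ and put $K=k_s(C)$. Theorem~\ref{A} concerns algebraically closed fields, while Theorem~\ref{B} and Corollary~\ref{C} make no assumption on $k$.

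Blanc \cite{Blanc} found the maximal algebraic subgroups of the complex plane Cremona group, and Schneider and Zimmermann \cite{SZ} studied the infinite ones over perfect fields. For $C\times\PP^1$ over an algebraically closed field, Fong treated connected groups in \cite{FongConn}, and arbitrary algebraic groups in \cite[Theorem A]{Fong} under the assumption $\operatorname{char}k\neq2$. Our aim is to remove both assumptions on the field. In doing so we also find maximal subgroups which are missing from \cite{Fong}, already over $\mathbb{C}$.

A subgroup $G$ of $\Bir(C\times\PP^1)=\PGL_2(K)\rtimes\Aut(C)$ fits into an exact sequence
\[
1\longrightarrow F(G)\longrightarrow G\longrightarrow H(G)\longrightarrow1,
\]
where $F(G)=G\cap\PGL_2(K)$ is its \emph{vertical group} and $H(G)\subset\Aut(C)$. As in \cite{Blanc,Fong}, we first make an algebraic subgroup act on a conic bundle. We then regard conic bundles as points of a product of trees, following Lonjou, Przytycki and Urech \cite{LPU}, and sort the groups by the number of fixed points of $F(G)$ in $\PP^1(\overline K)$. The case of two fixed points becomes a question in Galois cohomology. The use of Tsen's theorem at that step goes back to \cite[Proposition 5.2.2]{Blanc}.

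Let $y$ be the coordinate on $\PP^1$. Put $Q=K^*/k_s^*(K^*)^2$, so that the determinant is a homomorphism $\det\colon\PGL_2(K)\to Q$. For $f\in K^*$, let
\[
N_f=\{y\mapsto\lambda y,\ y\mapsto\lambda f/y\mid\lambda\in k_s^*\}\simeq\Gm\rtimes\ZZ/2\ZZ .
\]
If $\operatorname{char}k\neq2$, each subgroup $W\subset Q$ of order four equals $\det(V_W)$ for a subgroup $V_W\simeq(\ZZ/2\ZZ)^2$ of $\PGL_2(K)$, unique up to conjugacy. Each of the groups $N_f$, $V_W$ acts biregularly on a unique conic bundle over $C$, denoted by $X_f$, $X_W$ (Section~\ref{sec:rigid}).

For $k$ algebraically closed, a \emph{triple} $(H,\varepsilon,c)$ consists of a finite subgroup $H\subset\Aut(C)$, a non-trivial homomorphism $\varepsilon\colon H\to\{\pm1\}\subset\ZZ$, and a class $c\in H^2(H,k^*)$, where $h\in H$ acts by $\lambda\mapsto\lambda^{\varepsilon(h)}$. A triple is \emph{maximal} if it is not the restriction of a triple with larger $H$. Each triple determines, up to conjugacy, an algebraic subgroup $G(H,\varepsilon,c)$ with vertical group $\Gm$, which is the extension of $H$ by $\Gm$ of class $c$ (Proposition~\ref{triples}).

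\begin{theoremA}\label{A}
Let $k$ be algebraically closed, of any characteristic. Up to conjugacy, the maximal algebraic subgroups $G$ of $\Bir(C\times\PP^1)$ are exactly the following.
\begin{enumerate}
\item $\Aut(C\times\PP^1)=\Aut(C)\times\PGL_2(k)$.
\item $\Aut(X_f)$, where $f$ is non-trivial in $Q$. Here $F(G)=\Gm\rtimes\ZZ/2\ZZ$, and $H(G)$ is the stabilizer of the class of $f$.
\item If $\operatorname{char}k\neq2$: $\Aut(X_W)$, where $W\subset Q$ has order four. Here $F(G)=(\ZZ/2\ZZ)^2$, and $H(G)$ is the stabilizer of $W$.
\item If $g=1$: $\Aut(X)$, where $X$ is one of the following.
\begin{itemize}
\item The indecomposable ruled surface $\cA_0$ of even degree. Here $F(G)=\mathbb{G}_a$ and $H(G)=\Aut(C)$.
\item The indecomposable ruled surface $\cA_1$ of odd degree. Here $F(G)\simeq\Pic(C)[2]$ and $H(G)=\Aut(C)$.
\item $\PP(\cO_C\oplus\cL)$ with $\deg\cL=0$ and $\cL^2\not\simeq\cO_C$. Here $F(G)=\Gm$, and $H(G)$ is the stabilizer of $\{\cL,\cL^{-1}\}$.
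\end{itemize}
\item If $g\geq2$: $G(H,\varepsilon,c)$, where $(H,\varepsilon,c)$ is a maximal triple with $2c\neq0$.
\end{enumerate}
Two groups in \textup{(1)--(4)} are conjugate if and only if the surfaces are isomorphic. The conjugacy classes in \textup{(2)}, \textup{(3)} and \textup{(5)} correspond to the $\Aut(C)$-orbits of $f\in Q$, of $W$ and of $(H,\varepsilon,\{\pm c\})$, respectively. The five families are disjoint, except that $\cA_1$ is one of the $X_W$ when $\operatorname{char}k\neq2$.
\end{theoremA}

In characteristic different from two, families (1)--(4) correspond to the list in \cite[Theorem A]{Fong}. Family (5) is not in that list. It is empty if $\Aut(C)$ is abelian, but it is non-empty for every smooth Fermat curve of degree at least four (Example~\ref{fermat}). The completeness assertion of \cite[Theorem A]{Fong} therefore needs this correction. The proofs of \cite[Lemma 3.4 and Proposition 3.17(2)]{Fong} pass equivariantly to a ruled surface with a negative section. This is impossible when an automorphism acting non-trivially on $C$ exchanges the two sections fixed by $\Gm$.

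Now let $k$ be arbitrary, and let $S$ be a surface over $k$ with a birational map $S_{k_s}\dashrightarrow C\times\PP^1$. This covers the product of $\PP^1$ with any smooth geometrically connected projective $k$-curve of positive genus. If $k$ is perfect, it covers all geometrically irrational surfaces of Kodaira dimension $-\infty$. The algebraic subgroups of $\Bir(S)$ are the $\Gamma$-stable algebraic subgroups of $\Bir(C\times\PP^1)$.

For a quadratic \'etale subalgebra $L\subset\Mat_2(K)$, let $F_L$ be the group of elements of $L^*/K^*\subset\PGL_2(K)$ whose ratio of eigenvalues lies in $k_s$. It is $\Gm$ if $L\simeq K\times K$, and $\{\pm1\}\subset k_s^*$ if $L$ is a field. We say that $G$ is of \emph{quadratic type} if $H(G)$ is finite and $F(G)=F_L\neq1$ for some $L$. Then $G$ acts on $L$ through a finite group $E$ and defines a class
\[
\xi(G)\in H^1\bigl(E\rtimes\Gamma,\,(L^*/K^*)/F_L\bigr).
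\]
We call this class \emph{primitive} if it does not extend to any larger finite group in place of $E$ (Definition~\ref{primitive}).

\begin{theoremA}\label{B}
Let $k$ be any field. An algebraic subgroup $G$ of $\Bir(S)$ is maximal if and only if one of the following holds.
\begin{enumerate}
\item $G=\Aut(Y)$ for a $k$-surface $Y$ birational to $S$, where $Y_{k_s}$ is isomorphic to $C\times\PP^1$, to some $X_f$, to some $X_W$ \textup{(}if $\operatorname{char}k\neq2$\textup{)}, or to $\PP(\cE)$ with $\cE$ geometrically semistable of rank two \textup{(}if $g=1$\textup{)}.
\item $G$ is of quadratic type, the algebra of invariants $L^{E\rtimes\Gamma}$ is a field, and $\xi(G)$ is primitive.
\end{enumerate}
\end{theoremA}

Over a general field, (2) is a cohomological criterion rather than an explicit list. For $g\geq2$ it involves only finitely many restriction maps. It produces groups with no counterpart in Theorem~\ref{A}: Example~\ref{rational} is a finite maximal subgroup over $\QQ$ whose vertical group has order two.

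By \cite[Corollary B]{Fong}, over an algebraically closed field of characteristic different from two, some algebraic subgroups of $\Bir(C\times\PP^1)$ lie in no maximal one. Twisted forms can behave differently.

\begin{corollaryA}\label{C}
Let $k$ be any field.
\begin{enumerate}
\item If $\operatorname{char}k=2$, no maximal algebraic subgroup of $\Bir(S)$ is finite.
\item Let $g\geq2$. All algebraic subgroups of $\Bir(S)$ lie in maximal ones if and only if $\operatorname{char}k\neq2$ and $S$ is not $k$-birational to the product of a curve and $\PP^1$.
\end{enumerate}
\end{corollaryA}

\begin{conventions}
An algebraic subgroup of a group of birational transformations is an algebraic group with a faithful rational action. We identify it with its group of $k_s$-points. For a projective surface $X$, we write $\Aut(X)$ for the largest smooth subgroup of its automorphism scheme, that is, the closure of the $k_s$-points. Cohomology is continuous, and cohomology classes are written additively.
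\end{conventions}

\section{Preliminaries}

\subsection{Regularization and conic bundle models}

Put
\[
B=\PGL_2(K)\rtimes\Aut(C)\ \subset\ \widetilde B=\PGL_2(K)\rtimes\Aut(K/k).
\]
A map from $\PP^1$ to a smooth curve of positive genus is constant, so every $k$-automorphism of $k_s(S)=K(y)$ preserves $K$. Thus $B=\Bir(C\times\PP^1)$, and the $k$-structure of $S$ embeds $\Gamma$ in $\widetilde B$. An open subgroup of $\Gamma$ fixes $y$. A subgroup of $B$ is $\Gamma$-stable when it is normalized by $\Gamma$.

For a closed point $x\in C$, let $T_x$ be the tree of homothety classes of $\cO_x$-lattices in $K^2$ \cite[Chapter II, \S1]{Trees}, with base vertex $o_x=[\cO_x^2]$. A vertex $[\Lambda]$ gives the $\PP^1$-bundle $\PP(\Lambda)$ over $\cO_x$. Adjacent vertices differ by an elementary transformation. To the midpoint of an edge we attach the graph of this transformation, whose closed fibre has two components.

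\begin{definition}
A \emph{model} is a family $X=(v_x)_x$, where $v_x$ is a vertex or the midpoint of an edge of $T_x$, and $v_x=o_x$ for almost all $x$.
\end{definition}

By gluing, we identify a model with a regular projective conic bundle $X\to C$ with generic fibre $\PP^1_K$. Compare \cite[\S3]{LPU}. The group $\widetilde B$ permutes the trees isometrically and acts on the set of models. The stabilizer of $X$ in $B$ is $\Aut(X)$, and we write $\Aut_C(X)$ for its vertical group. The sum of $-K_X$ and a large multiple of a fibre is ample, and its numerical class is invariant. Hence $\Aut(X)$ is of finite type, and its closed subgroups are algebraic subgroups of $B$.

A non-empty bounded subset of $T_x$ has a unique circumcentre. We define its \emph{centre} to be this point if it is a vertex, and the midpoint of the edge containing it otherwise. Taking centres at each $x$ shows that a subgroup of $\widetilde B$ with a finite orbit of models fixes a model.

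\begin{lemma}\label{models}
Let $G$ be an algebraic subgroup of $B$.
\begin{enumerate}
\item The group $G$ fixes a model.
\item For every model $X$ fixed by $G$, the group $G$ is a closed subgroup of $\Aut(X)$.
\item Every subgroup of $B$ containing $G$ with finite index is algebraic.
\item If $G$ is $\Gamma$-stable, then $G\Gamma$ fixes a model, and $G$ descends to an algebraic subgroup of $\Bir(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over any field, a rational action of a smooth algebraic group on a smooth variety is birationally equivalent to a regular action on a normal projective variety $Z$ (Weil's theorem and \cite[Theorems 1 and 2]{Brion}). After normalizing the graph of $Z\dashrightarrow C$, we have an equivariant morphism $\pi\colon Z\to C$ with generic fibre $\PP^1_K$. The sheaf $\mathfrak a=\pi_*\mathcal{D}er_{\cO_C}(\cO_Z)$ is coherent and torsion-free. Its stalks form a $G$-invariant family of lattices $\mathfrak a_x$ in the $K$-vector space $\langle\partial_y,y\partial_y,y^2\partial_y\rangle$.

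Similarly, the $\PP^1$-bundle attached to a vertex $v\in T_x$ gives a lattice $\mathfrak g_v$, and $\mathfrak a_x=\mathfrak g_{o_x}$ for almost all $x$. Let $t$ be a uniformizer at $x$. Define the distance between two lattices $\mathfrak b,\mathfrak b'$ as the least $n\geq0$ with $t^n\mathfrak b\subset\mathfrak b'\subset t^{-n}\mathfrak b$. If two vertices $v,w$ are at distance $n$, then in a suitable coordinate
\[
\mathfrak g_v=\langle\partial_y,\,y\partial_y,\,y^2\partial_y\rangle_{\cO_x},\qquad
\mathfrak g_w=\langle t^n\partial_y,\,y\partial_y,\,t^{-n}y^2\partial_y\rangle_{\cO_x}.
\]
So $v\mapsto\mathfrak g_v$ is isometric. The vertices $v$ for which $\mathfrak g_v$ is nearest to $\mathfrak a_x$ therefore form a non-empty bounded set, equal to $\{o_x\}$ for almost all $x$. The centres of these sets form a model fixed by $G$.

(2) Consider the scheme-theoretic stabilizer in $G\times\Aut(X)$ of the graph of $Z\dashrightarrow X$. Its two projections are monomorphisms of group schemes of finite type, hence closed immersions. The first is surjective on $k_s$-points, so it is an isomorphism because $G$ is smooth.

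(3) By (1), such a subgroup has a finite orbit of models, so it fixes a model $X$. By (2), it is a finite union of closed cosets in $\Aut(X)$.

(4) Every model is fixed by an open subgroup of $\Gamma$. So $G\Gamma$ has a finite orbit of models and fixes a model $X$. Galois descent applies to the projective surface $X$ and to the closed subgroup $G\subset\Aut(X)$.
\end{proof}

\subsection{Reduction to the vertical group}

For $\alpha\in\PGL_2(K)$ represented by a matrix $A$, put $\tau(\alpha)=\tr(A)^2/\det(A)$. If $\lambda$ is the ratio of the eigenvalues, then $\tau(\alpha)=\lambda+2+\lambda^{-1}$. In particular, $\alpha$ is unipotent if and only if $\tau(\alpha)=4$.

\begin{lemma}\label{constant}
If $X$ is a model and $\alpha\in\Aut_C(X)$, then $\tau(\alpha)\in k_s$.
\end{lemma}

\begin{proof}
The element $\alpha^2$ fixes a vertex of each $T_x$, so $\tau(\alpha^2)=(\tau(\alpha)-2)^2$ lies in each $\cO_x$. Thus $\tau(\alpha)$ has no pole.
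\end{proof}

We call a subgroup of $\PGL_2(K)$ \emph{irreducible} if it has no fixed point in $\PP^1(\overline K)$.

\begin{proposition}\label{unique}
Let $G$ be an algebraic subgroup of $B$ such that $F(G)$ is irreducible or $H(G)$ is infinite. Then $G$ fixes a unique model $X$, and $\Aut(X)$ contains every algebraic subgroup containing $G$. If $G$ is $\Gamma$-stable, then $\Gamma$ fixes $X$. If $H(G)$ is infinite, then $g=1$ and $X$ has no singular fibre.
\end{proposition}

\begin{proof}
Suppose that $H(G)$ is infinite. Then $g=1$ and $H(G)$ contains infinitely many translations, so it preserves no non-empty finite set of closed points. The set where two $G$-fixed models differ is finite and invariant, hence empty. The same applies to the set of points with singular fibre.

Suppose that $F=F(G)$ is irreducible and fixes two models. Then it fixes pointwise an edge of some $T_x$. In a suitable basis, $F$ is represented by matrices of $\GL_2(\cO_x)$ which are upper triangular modulo $\mathfrak m_x$. The ratio of the diagonal entries gives a character $\rho\colon F\to(\cO_x/\mathfrak m_x)^*$. On $\ker\rho$ we have $\tau\equiv4$ modulo $\mathfrak m_x$, hence $\tau=4$ by Lemma~\ref{constant}.

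All non-trivial elements of $\ker\rho$ have the same fixed point. Otherwise two of them could be written over $\overline K$ as $\alpha(y)=y+1$ and $\beta(y)=y/(cy+1)$ with $c\neq0$. The equalities $\tau(\alpha\beta^{\pm1})=(2\pm c)^2=4$ would give $c=4=-4$, so $c=0$. If $\ker\rho\neq1$, this common fixed point is fixed by $F$, a contradiction.

So $\rho$ is injective. Then $F$ is abelian, and either $|F|\leq2$ or $F$ contains an element $\alpha$ with $\alpha^2\neq1$. In the latter case each fixed point of $\alpha$ is fixed by the centralizer of $\alpha$. Both cases contradict irreducibility.

This proves uniqueness. An algebraic subgroup containing $G$ fixes some model, which must be $X$. Finally, the normalizer of $G$ in $\widetilde B$ permutes the models fixed by $G$, so it fixes $X$.
\end{proof}

\section{Groups acting on irrational conic bundles}

\subsection{Groups which can always be enlarged}

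The next lemma adapts the elementary transformations of \cite[Lemma 3.1]{Fong}.

\begin{lemma}\label{section}
Let $G$ be an algebraic subgroup of $\Bir(S)$ with $H(G)$ finite. If $G\Gamma$ fixes a point of $\PP^1(K)$, then $G$ lies in algebraic subgroups of $\Bir(S)$ of arbitrarily large dimension.
\end{lemma}

\begin{proof}
We may assume that the point is $\infty$. It defines an end of each tree, and $G\Gamma$ preserves this family of ends. Let $(v_x)$ be a model fixed by $G\Gamma$, and let $\Sigma$ be a $G\Gamma$-orbit of closed points of $C$. It is finite. Moving $v_x$ a distance $n$ towards $\infty$ for each $x\in\Sigma$ gives a model $X_n$ fixed by $G\Gamma$.

The elements $b\in K$ such that $y\mapsto y+b$ fixes $v_x$ form a fractional ideal of $\cO_x$. Each step towards $\infty$ multiplies this ideal by $\mathfrak m_x^{-1}$. So $\Aut(X_n)$ contains the vector group $H^0(C,\cO_C(D+n\Sigma))$, for a divisor $D$ independent of $n$. We conclude by the Riemann--Roch theorem.
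\end{proof}

\begin{proposition}\label{small}
Let $G$ be an algebraic subgroup of $\Bir(S)$ with $H(G)$ finite.
\begin{enumerate}
\item If $F(G)=1$, then $G\Gamma$ commutes with an involution of $\PGL_2(K)$. In particular, $G$ is not maximal.
\item Suppose that $F(G)$ has exactly one fixed point in $\PP^1(\overline K)$. Then $G$ is not maximal. If $\operatorname{char}k\neq2$, this point lies in $\PP^1(K)$ and is fixed by $G\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The profinite group $G\Gamma$ acts faithfully and continuously on $K$, so it equals $\Gal(K/K_0)$, where $K_0$ is its fixed field. It acts semilinearly on $\Mat_2(K)$ by conjugation, and the invariants form a quaternion algebra over $K_0$. In any characteristic, such an algebra contains a non-central element $j$ with $j^2\in K_0^*$. The class of $j$ is the required involution, and $G\times\langle j\rangle$ is a larger finite $\Gamma$-stable group.

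(2) Let $p$ be the fixed point. If $p\in\PP^1(K)$, it is fixed by $G\Gamma$, and Lemma~\ref{section} applies. Otherwise $p$ is quadratic over $K$ and invariant under $\Aut(\overline K/K)$. So $\operatorname{char}k=2$ and $p=\sqrt f$ for a non-square $f\in K$. The stabilizer of $p$ in $\PGL_2(K)$ is
\[
U=\left\{\begin{bmatrix}b&cf\\c&b\end{bmatrix}\right\}\simeq K(\sqrt f)^*/K^*.
\]
This group is abelian of exponent two and is normalized by $G\Gamma$.

We claim that $F(G)\neq U$. Let $(v_x)$ be a model fixed by $G$. Choose a non-empty finite set $\Sigma$ outside which $v_x=o_x$ and $f$ is regular. Choose $b\in K$, regular outside $\Sigma$, with poles of such high order that $b^2+f$ has a pole at every point of $\Sigma$. Then $b^2+f$ vanishes at some $x\notin\Sigma$. The element $\sigma=\left[\begin{smallmatrix}b&f\\1&b\end{smallmatrix}\right]\in U$ does not fix $o_x$, so $\sigma\notin F(G)$.

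The element $\sigma$ commutes with $F(G)$ and with an open subgroup of $\Gamma$. It thus has finitely many $G\Gamma$-conjugates, and they generate a finite subgroup $V\subset U$. The group $GV\supsetneq G$ is $\Gamma$-stable, and it is algebraic by Lemma~\ref{models}(3).
\end{proof}

\subsection{The conic bundles $X_f$ and $X_W$}\label{sec:rigid}

The group $N_f$ is irreducible, and it is algebraic by Lemma~\ref{models}(3). We let $X_f$ be the unique model that it fixes. Conjugation by $y\mapsto ay$ turns $N_f$ into $N_{a^2f}$, and $\det(N_f)=\langle f\rangle\subset Q$. So the $\PGL_2(K)$-conjugacy class of $N_f$ and the class of $f$ in $Q$ determine each other. If this class is trivial, then $X_f\simeq C\times\PP^1$.

Assume that $\operatorname{char}k\neq2$, so that $Q=K^*/(K^*)^2$. Every quaternion algebra over $K$ is split. Indeed, by Tsen's theorem it splits over $\overline k(C)$, hence over a purely inseparable extension of $K$, which has odd degree.

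Two generators of a Klein four-group in $\PGL_2(K)$ lift to anticommuting matrices $i,j$ with $i^2=a$ and $j^2=b$ in $K^*$. The group is irreducible, and its image in $Q$ is $\langle a,b\rangle$. Conversely, let $W=\langle a,b\rangle$ have order four. Such matrices exist because the quaternion algebra $(a,b)$ is split, and they are unique up to conjugacy by the Skolem--Noether theorem. This defines $V_W$, as in \cite{Beauville}, and we let $X_W$ be the unique model that it fixes.

\begin{proposition}\label{rigid}
Up to the action of $\PGL_2(K)$, the models $X$ with $\Aut_C(X)$ irreducible are the following:
\begin{enumerate}
\item $C\times\PP^1$, with $\Aut_C(X)=\PGL_2(k_s)$;
\item $X_f$ for $f$ non-trivial in $Q$, with $\Aut_C(X)=N_f$;
\item $X_W$, if $\operatorname{char}k\neq2$, with $\Aut_C(X)=V_W$.
\end{enumerate}
An element $h\in\Aut(C)$ lifts to an isomorphism $X_f\to X_{f'}$ if and only if it sends the class of $f$ to that of $f'$. The same holds for $X_W\to X_{W'}$.
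\end{proposition}

\begin{proof}
Suppose that $F=\Aut_C(X)$ is irreducible, and let $F_0$ be the kernel of $\det\colon F\to Q$. Let $\widehat F_0$ be the group of matrices which represent elements of $F_0$ and have determinant in $k_s^*$. Their traces lie in $k_s$, by Lemma~\ref{constant} and because $k_s$ is algebraically closed in $K$. There are three cases.

Assume that $F_0$ is irreducible. By Burnside's theorem, $\widehat F_0$ contains a $K$-basis of $\Mat_2(K)$. Every element of $\widehat F_0$ lies in the $k_s$-span of the dual basis for the trace form. So the $k_s$-span $R$ of $\widehat F_0$ is a four-dimensional algebra with $R\otimes_{k_s}K=\Mat_2(K)$. As $k_s$ is separably closed, $R\simeq\Mat_2(k_s)$. By the Skolem--Noether theorem we may assume that $F_0\subset\PGL_2(k_s)$. The proof of Proposition~\ref{unique} shows that $F_0$ fixes at most one model, so $X=C\times\PP^1$.

Assume that $F_0$ is non-trivial and has a fixed point. Its fixed set is $F$-stable, so it consists of two points, which some element of $F$ exchanges. A non-scalar element of $\widehat F_0$ has a separable characteristic polynomial over $k_s$. Its eigenvalues thus lie in $k_s$, and the two points are $K$-rational. Move them to $0$ and $\infty$. By Lemma~\ref{constant}, the elements of $F$ fixing both have the form $y\mapsto\lambda y$ with $\lambda\in k_s^*$. Hence $F\subset N_f$ for some $f$. By uniqueness of the model, $X=X_f$ and $F=N_f$. The class of $f$ is non-trivial because $F\neq F_0$.

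Assume that $F_0=1$. Then $F$ embeds in $Q$, so it is abelian of exponent two. In characteristic two an involution has a single fixed point, which $F$ would fix. So $\operatorname{char}k\neq2$, and $F$ is a Klein four-group with injective determinant. Thus $F$ is conjugate to some $V_W$.

Conversely, $\Aut_C(X_f)$ and $\Aut_C(X_W)$ are irreducible, so they belong to one of these three types. The types are distinguished by the order of $\det(F)$, which is $1$, $2$ or $4$, and only the last type is finite. This gives $\Aut_C(X_W)=V_W$. For non-trivial $f$, it shows that $\Aut_C(X_f)$ is conjugate to some $N_{f'}$. The kernel of $\det$ on this group contains the maps $y\mapsto\lambda y$, so it has fixed points $0,\infty$ and consists of these maps. It has index two, so $\Aut_C(X_f)=N_f$.

Finally, an element of $B$ sends one of these models to another if and only if it conjugates their vertical groups. The last assertion follows, since these groups are determined up to $\PGL_2(K)$-conjugacy by their images in $Q$.
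\end{proof}

\subsection{Ruled surfaces over curves of genus one}

Let $g=1$, and let $J$ be the Jacobian of $C$, acting by translations $t_a$. We recall Atiyah's classification of indecomposable bundles of rank two over $\overline k$, which holds in every characteristic (see \cite{Atiyah} and \cite[Theorem V.2.15]{Hartshorne}). They are all semistable. Those of even degree are the twists of the non-split extension of $\cO_C$ by itself. Those of odd degree are stable and are determined by their determinant. They give exactly two ruled surfaces over $C$, namely $\cA_0$ and $\cA_1$. Over algebraically closed fields the next statement is known \cite{Maruyama,FongConn}.

\begin{proposition}\label{elliptic}
Let $g=1$ and let $X$ be a model. The group $H(\Aut(X))$ is infinite if and only if $X\simeq\PP(\cE)$ with $\cE$ geometrically semistable, and it then contains $2J(k_s)$. If $k$ is algebraically closed, these surfaces are $C\times\PP^1$, some of the $X_f$, and the surfaces of Theorem~\ref{A}\textup{(4)}, whose groups are as stated there.
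\end{proposition}

\begin{proof}
If $H(\Aut(X))$ is infinite, then $X=\PP(\cE)$ by Proposition~\ref{unique}. If $\cE$ were unstable over $\overline k$, then $X_{\overline k}$ would have a unique negative section. Its normal bundle would have non-zero degree and be invariant under infinitely many translations, which is impossible.

Conversely, let $\cE$ be geometrically semistable. For $a\in J(k_s)$, put $\cN_a=t_a^*\det\cE\otimes(\det\cE)^{-1}$. We claim that $t_{2a}^*\cE\simeq\cE\otimes\cN_a$. Isomorphisms form an open subset of a vector space over the infinite field $k_s$, so it suffices to check this over $\overline k$. In odd degree, both sides are indecomposable, and they have the same determinant by the theorem of the square. In even degree, $\cE$ is the product of a line bundle and a translation-invariant bundle of degree zero, and the same theorem gives the claim. Hence $t_{2a}$ lifts to $X$.

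Let $k$ be algebraically closed. The surfaces in question are $\cA_0$, $\cA_1$ and $\PP(\cO_C\oplus\cL)$ with $\deg\cL=0$. The group $H(\Aut(X))$ consists of the $h$ such that $h^*X\simeq X$ over $C$. The vertical group is given by the exact sequence
\[
1\to\Aut(\cE)/k^*\to\Aut_C(\PP(\cE))\to\{\cN\in\Pic(C)\mid\cE\otimes\cN\simeq\cE\}\to1 .
\]
Its outer terms are $\mathbb{G}_a$ and $1$ for $\cA_0$, are $1$ and $\Pic(C)[2]$ for $\cA_1$, and are $\Gm$ and $1$ when $\cL^2\not\simeq\cO_C$. If $\cL$ has order two, the vertical group contains $\Gm$ and an element exchanging its two fixed sections. Then $X$ is some $X_f$ by Proposition~\ref{rigid}.
\end{proof}

\subsection{Groups of quadratic type}

Let $L\subset\Mat_2(K)$ be a quadratic \'etale subalgebra, with non-trivial $K$-automorphism $\iota$. The group $M=L^*/K^*$ is the pointwise stabilizer in $\PGL_2(K)$ of two points of $\PP^1(\overline K)$. By Hilbert's Theorem 90, the map $v\mapsto u=v/\iota(v)$ identifies $M$ with the group of elements of norm one in $L^*$. We have $\tau=u+2+u^{-1}$, and
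\[
F_L=\{\alpha\in M\mid\tau(\alpha)\in k_s\}.
\]
A polynomial $T^2-cT+1$ with $c\in k_s$ is separable or equal to $(T\pm1)^2$, so it splits over $k_s$. Hence $F_L\simeq k_s^*$ if $L\simeq K\times K$, and $F_L=\{\pm1\}$ if $L$ is a field. In both cases $F_L$ is an algebraic subgroup of $B$. We assume that $F_L\neq1$, so $L$ can be a field only if $\operatorname{char}k\neq2$. Put $P=M/F_L$.

Let $\widetilde A_L$ be the group of $k$-automorphisms of $L$ preserving $K$, and let $A_L$ be the subgroup acting trivially on $k_s$. The kernel of $\widetilde A_L\to\Aut(K/k)$ is $\langle\iota\rangle$. So $\iota$ is central, and it acts on $M$ by inversion.

Choosing a generator of the $L$-module $K^2$ identifies $K^2$ with $L$ and embeds $\widetilde A_L$ in $\widetilde B$. The matrices representing $F_L$ span $L$, and $L$ is its own centralizer in $\Mat_2(K)$. It follows that the normalizer of $F_L$ in $\widetilde B$ is $M\rtimes\widetilde A_L$.

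Assume that $\Gamma$ normalizes $F_L$. It then embeds in $\widetilde A_L$, and its image in $P\rtimes\widetilde A_L$ is the graph of a cocycle $z_0\colon\Gamma\to P$.

\begin{lemma}\label{cocycles}
Let $E\subset A_L$ be a finite $\Gamma$-stable subgroup.
\begin{enumerate}
\item The $\Gamma$-stable subgroups $G\subset M\rtimes A_L$ with $G\cap M=F_L$ and image $E$ correspond bijectively to the cocycles $z\colon E\Gamma\to P$ extending $z_0$. They are all algebraic, and they are of quadratic type if $\iota\notin E$.
\item Let $G$ be such a group, and let $\xi(G)\in H^1(E\Gamma,P)$ be the class of its cocycle. Let $E'\supset E$ be finite and $\Gamma$-stable. Then $G$ lies in such a group with image $E'$ if and only if $\xi(G)$ is the restriction of a class in $H^1(E'\Gamma,P)$.
\item If $\iota\in E$, then $2\xi(G)=0$. If $\iota\notin E$ and $2\xi(G)=0$, then $\xi(G)$ extends to $(E\times\langle\iota\rangle)\Gamma$.
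\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subgroup $G\Gamma/F_L\subset P\rtimes E\Gamma$ is the graph of a cocycle extending $z_0$. Conversely, the preimage in $M\rtimes E\Gamma$ of such a graph contains $\Gamma$, and its intersection with $B$ is the required group $G$. This group contains $F_L$ with finite index, so Lemma~\ref{models}(3) applies. Its vertical group is the preimage of $E\cap\langle\iota\rangle$.

(2) Coboundaries extend, so a cocycle extends if and only if its class does.

(3) A central element of a group acts trivially on its cohomology, and $\iota$ acts on $P$ by $-1$. This gives the first assertion. For the second, write $P$ additively and let $2z_\delta=p-\delta p$ for all $\delta\in E\Gamma$. Then $(p,\iota)$ is an involution commuting with every $(z_\delta,\delta)$. Together they generate the graph of a cocycle extending $z$.
\end{proof}

Another choice of generator of $K^2$ changes $z$ by a coboundary, so $\xi(G)$ is well defined.

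\begin{definition}\label{primitive}
The class $\xi(G)$ is \emph{primitive} if it is not the restriction of a class in $H^1(E'\Gamma,P)$ for any finite $\Gamma$-stable subgroup $E'$ with $E\subsetneq E'\subset A_L$.
\end{definition}

\begin{lemma}\label{saturate}
Let $G$ be an algebraic subgroup of $\Bir(S)$. If $H(G)$ is finite and $F(G)$ has exactly two fixed points in $\PP^1(\overline K)$, then $G$ lies in an algebraic subgroup of $\Bir(S)$ of quadratic type.
\end{lemma}

\begin{proof}
The matrices representing $F(G)$ span a quadratic \'etale algebra $L$ normalized by $G\Gamma$. By Lemma~\ref{constant}, $F(G)\subset F_L$. The group $GF_L$ is $\Gamma$-stable with vertical group $F_L$, and it is algebraic by Lemma~\ref{models}(3).
\end{proof}

The following proposition is the main step towards both theorems.

\begin{proposition}\label{key}
An algebraic subgroup $G$ of $\Bir(S)$ of quadratic type is maximal if and only if $L^{E\Gamma}$ is a field and $\xi(G)$ is primitive.
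\end{proposition}

\begin{proof}
The algebra $L^{E\Gamma}$ fails to be a field exactly when $L$ has a non-trivial invariant idempotent. This means that the two fixed points of $F_L$ are $K$-rational and each is fixed by $G\Gamma$. So the two conditions are necessary, by Lemmas~\ref{section} and~\ref{cocycles}.

Assume that they hold, and let $G'\supset G$ be an algebraic subgroup of $\Bir(S)$. We show that $G'=G$. By Proposition~\ref{unique}, we may assume that $G'=\Aut(X')$ for a model $X'$ whenever $F'=F(G')$ is irreducible or $H(G')$ is infinite. Lemma~\ref{constant} gives $G'\cap M=F_L$. Primitivity and Lemma~\ref{cocycles} therefore imply the following.
\begin{quote}
$(*)$ If a $\Gamma$-stable group $G''$ with $G\subset G''\subset G'$ normalizes $F_L$, and $H(G'')$ is finite, then $G''=G$.
\end{quote}
Applying $(*)$ to the product of $G$ and the normalizer of $F_L$ in $F'$, we see that $F_L$ is its own normalizer in $F'$.

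This excludes each of the irreducible groups of Proposition~\ref{rigid}, as follows.
\begin{itemize}
\item If $F'=\PGL_2(k_s)$, the two fixed points of $F_L$ lie in $\PP^1(k_s)$. An element exchanging them normalizes $F_L$.
\item If $F'=N_f$ and $L$ is split, then $F_L=\ker(\det|_{N_f})$ is normal of index two.
\item If $F'=N_f$ and $L$ is a field, then $\operatorname{char}k\neq2$ and $F_L$ is generated by some $y\mapsto\lambda f/y$. This involution commutes with $y\mapsto-y$.
\item If $F'=V_W$, then $F_L$ has order two in an abelian group of order four.
\end{itemize}

So $F'$ fixes at least one of the two fixed points of $F_L$. If it fixed only one, that point would be $K$-rational and fixed by $G\Gamma$, and $L^{E\Gamma}$ would not be a field. Thus $F'\subset M$. Hence $F'=F_L$, and $G'$ normalizes $F_L$.

If $H(G')$ were infinite, it would contain $J[\ell]$ for all large primes $\ell$, by Proposition~\ref{elliptic}. The preimage in $G'$ of the finite group $J[\ell]\cdot H(G)$ would then contradict $(*)$. So $H(G')$ is finite, and $G'=G$ by $(*)$.
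\end{proof}

We now compute the cohomology group. Suppose that $\iota\notin E$, and put $\Delta=E\Gamma$, $K_0=K^\Delta$ and $L_0=L^\Delta$. The group $\Delta$ acts faithfully on $K$, so $\Delta=\Gal(K/K_0)$ and $L=L_0\otimes_{K_0}K$.

\begin{lemma}\label{sequence}
There is an exact sequence
\[
K_0^*/\mathrm{N}(L_0^*)\longrightarrow H^1(\Delta,P)\overset{\partial}{\longrightarrow}H^2(\Delta,F_L)\longrightarrow\Br(L_0),
\]
where $\mathrm N$ is the norm. The class $\partial\xi(G)$ is that of the extension $1\to F_L\to G\Gamma\to\Delta\to1$. If $k$ is algebraically closed, then $\partial$ is bijective.
\end{lemma}

\begin{proof}
The norm $L^*\to K^*$ is surjective. This is clear if $L$ is split. Otherwise $\operatorname{char}k\neq2$, and it holds because quaternion algebras over $K$ are split. We thus have an exact sequence $1\to M\to L^*\to K^*\to1$.

Hilbert's Theorem 90, with Shapiro's lemma in the split case, gives $H^1(\Delta,L^*)=H^1(\Delta,K^*)=0$. Moreover, $H^2(\Delta,L^*)$ embeds in $\Br(L_0)$ \cite[Chapter X]{Serre}. Hence $H^1(\Delta,M)=K_0^*/\mathrm N(L_0^*)$, and $H^2(\Delta,M)$ embeds in $\Br(L_0)$. The first two assertions now follow from the cohomology sequence of $1\to F_L\to M\to P\to1$. If $k$ is algebraically closed, both outer terms vanish by Tsen's theorem.
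\end{proof}

\begin{proposition}\label{triples}
Let $k$ be algebraically closed.
\begin{enumerate}
\item For each triple $(H,\varepsilon,c)$ there is a group $G(H,\varepsilon,c)$ of quadratic type, with vertical group $\Gm$, image $H$ acting on $\Gm$ through $\varepsilon$, and extension class $c$. Two such groups are conjugate if and only if the data $(H,\varepsilon,\{\pm c\})$ lie in the same $\Aut(C)$-orbit.
\item The maximal algebraic subgroups of quadratic type are the conjugates of the groups $G(H,\varepsilon,c)$, for maximal triples with $2c\neq0$.
\item If $g=1$, no triple is maximal.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) All split algebras $L$ are conjugate, so take $L$ diagonal. Then $A_L=\Aut(C)\times\langle\iota\rangle$. A finite subgroup $E$ with $\iota\notin E$ is the graph of a homomorphism $\varepsilon\colon H\to\langle\iota\rangle\simeq\{\pm1\}$. It acts on $F_L=k^*$ through $\varepsilon$, and $L^E$ is a field if and only if $\varepsilon\neq1$. Existence now follows from Lemmas~\ref{cocycles}(1) and~\ref{sequence}.

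An element conjugating two such groups normalizes $F_L$, so it lies in $M\rtimes A_L$. Conjugation by $M$ changes the cocycle by an arbitrary coboundary. Conjugation by $\iota$ changes its sign, and $\Aut(C)$ acts by transport of structure. This gives the conjugacy criterion.

(2) If $L$ is a field, then $H^1(E,P)\simeq H^2(E,\{\pm1\})$ is killed by $2$. By Lemma~\ref{cocycles}(3), no class is primitive.

Let $L$ be split. By the same lemma, $\xi(G)$ extends to some group containing $\iota$ if and only if $2c=0$. The bijection $\partial$ commutes with restriction. So, when $\varepsilon\neq1$, the class $\xi(G)$ extends to a larger group not containing $\iota$ if and only if the triple is not maximal. We conclude by Proposition~\ref{key}.

(3) Let $\ell\neq\operatorname{char}k$ be a prime not dividing $|H|$. Pulling back $\varepsilon$ and $c$ along the retraction $J[\ell]\rtimes H\to H$ gives a larger triple.
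\end{proof}

\subsection{Examples of maximal groups of quadratic type}

A central element $h\in H$ with $\varepsilon(h)=-1$ forces $2c=0$. So family (5) of Theorem~\ref{A} is empty when $\Aut(C)$ is abelian. To obtain members of this family we use Heisenberg groups, whose birational actions on ruled surfaces also appear in \cite{Zarhin}.

\begin{example}\label{fermat}
Let $k$ be algebraically closed, let $n\geq4$ be invertible in $k$, and let $\zeta$ be a primitive $n$-th root of unity. The Fermat curve $C\colon x_0^n+x_1^n+x_2^n=0$ has genus at least three. It carries a faithful action of $H=\mu_n^2\rtimes\langle s\rangle$, where $\mu_n^2$ rescales $x_1,x_2$ and $s$ exchanges them. Let $\varepsilon$ be the character with kernel $\mu_n^2$.

Let $\Theta$ be the central extension of $\mu_n^2$ by $k^*$ in which lifts $a,b$ of the two generators satisfy
\[
a^n=b^n=1,\qquad ab=\zeta\,ba .
\]
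Exchanging $a$ and $b$ and inverting $k^*$ preserves these relations. We obtain an extension $\Theta\rtimes\langle s\rangle$ of $H$, and hence a triple $(H,\varepsilon,c)$. In the extension of class $2c$, lifts of the two generators have commutator $\zeta^2\neq1$. So $2c\neq0$.

Since $\Aut(C)$ is finite, this triple is the restriction of a maximal triple $(H',\varepsilon',c')$, and $2c'\neq0$. Thus $G(H',\varepsilon',c')$ is a maximal algebraic subgroup with vertical group $\Gm$. For $g\geq2$, the vertical groups in \cite[Theorem A]{Fong} are $\PGL_2(k)$, $\Gm\rtimes\ZZ/2\ZZ$ and $(\ZZ/2\ZZ)^2$. So our group is conjugate to no group of that list.
\end{example}

Over non-closed fields, the case where $L$ is a field also occurs.

\begin{example}\label{rational}
Let $k=\QQ$ and $K_0=\QQ(t)$, and put
\[
u=1-t^5/2,\qquad d=(1+t^2)u-(1-2t)^2 .
\]
The polynomial $d$ has simple zeros at $t=0$ and $t=1$, where $u$ takes the values $1$ and $1/2$. Let $C$ be the curve of genus two with function field $K=\overline\QQ(t,\sqrt u)$. Then $L=K(\sqrt d)$ is a field. Let $\Delta=\Gal(K/K_0)=\ZZ/2\ZZ\times\Gamma$ act on $L$ fixing $\sqrt d$, so that $L_0=K_0(\sqrt d)$.

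Let $e\in H^2(\Delta,\{\pm1\})$ be the class of the extension $\ZZ/4\ZZ\times\Gamma\to\Delta$. Its image in $\Br(K_0)$ is the quaternion algebra $(u,-1)$. If $i^2=u$ and $j^2=-1$ are the standard generators, then $(i+(1-2t)j+t\,ij)^2=d$. So $L_0$ splits this algebra, and $e=\partial\xi$ for some $\xi\in H^1(\Delta,P)$ by Lemma~\ref{sequence}.

A cocycle representing $\xi$ gives a subgroup $\ZZ/4\ZZ\times\Gamma\subset M\rtimes\Delta$. The fixed field of its factor $\Gamma$ in $K(y)$ defines a surface $S$ over $\QQ$. The factor $G=\ZZ/4\ZZ$ is a subgroup of $\Bir(S)$ of quadratic type with $\xi(G)=\xi$.

We claim that $2\xi\neq0$. Lift the cocycle to elements $m_\delta\in L^*$ of norm one. Their coboundary represents $e$, and $(m_\delta^2)$ is a cocycle with values in $M$. If $2\xi=0$, then $(m_\delta^2)$ is cohomologous in $M$ to a character $\chi\colon\Delta\to\{\pm1\}$. This character corresponds to $K_0(\sqrt a)$ for some $a\in\QQ^*\cup u\QQ^*$.

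Apply the connecting map $H^1(\Delta,M)\to\Br(K_0)$ of the sequence $1\to K^*\to L^*\to M\to1$, whose surjection is $v\mapsto v/\iota(v)$. The element $m_\delta^2$ lifts to $m_\delta$, and $-1$ lifts to $\sqrt d$. We get $(u,-1)=(a,d)$ in $\Br(K_0)$. Taking residues at $t=0$ and $t=1$ shows that $a(0)$ and $a(1)$ are squares in $\QQ$. As $1/2$ is not a square, $a$ is the square of a constant, and $(u,-1)$ is split. But $(u,-1)$ specializes at $t=2$ to the division algebra $(-15,-1)$. This proves the claim.

The group $A_L$ is finite. Choose a $\Gamma$-stable subgroup $E'$, maximal among those for which $\xi$ extends to $E'\Gamma$. Then $\iota\notin E'$ by Lemma~\ref{cocycles}(3), and the extended class is primitive. By Proposition~\ref{key}, we obtain a finite maximal algebraic subgroup of $\Bir(S)$ with vertical group $\ZZ/2\ZZ$. It is not maximal over $\overline\QQ$, by Proposition~\ref{triples}(2).
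\end{example}

\section{Proofs of the main statements}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $G$ be as in (1). By Propositions~\ref{rigid} and~\ref{elliptic}, either $F(G)$ is irreducible or $H(G)$ is infinite. So $G$ is maximal by Proposition~\ref{unique}. The groups in (2) are maximal by Proposition~\ref{key}.

Conversely, let $G$ be maximal. Suppose that $F(G)$ is irreducible or $H(G)$ is infinite. By Proposition~\ref{unique}, $G=\Aut(X)$ for a model $X$ fixed by $\Gamma$. This model descends to a $k$-surface $Y$ birational to $S$, and Propositions~\ref{rigid} and~\ref{elliptic} show that (1) holds.

Otherwise $H(G)$ is finite and $F(G)$ has a fixed point in $\PP^1(\overline K)$. By Proposition~\ref{small}, it has exactly two. Then $G$ is of quadratic type by Lemma~\ref{saturate}, and (2) holds by Proposition~\ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We apply Theorem~\ref{B} with $\Gamma=1$. Its first case gives families (1)--(4), with the stated groups $F(G)$ and $H(G)$, by Propositions~\ref{rigid} and~\ref{elliptic}. Its second case gives family (5) and its conjugacy classes, by Proposition~\ref{triples}.

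Each group in (1)--(4) fixes a unique model. So an element of $B$ conjugates one of them to another if and only if it is an isomorphism between the two surfaces. For (2) and (3), the isomorphism classes are given by Proposition~\ref{rigid}.

The vertical group and the genus separate the families, except for $\cA_1$ in characteristic different from two. In that case the vertical group is a Klein four-group. It is irreducible, so $\cA_1$ is some $X_W$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
(1) In characteristic two, each group of Theorem~\ref{B} contains $\Gm$ over $k_s$ or has infinite image in $\Aut(C)$.

(2) The surface $S$ is $k$-birational to the product of a curve and $\PP^1$ if and only if $\Gamma$ fixes a point of $\PP^1(K)$. Since $g\geq2$, the groups $\Aut(C)$ and $A_L$ are finite. By Theorem~\ref{B}, maximal algebraic subgroups have dimension at most three. If $\Gamma$ fixes a point of $\PP^1(K)$, then Lemma~\ref{section}, applied to the trivial group, gives algebraic subgroups of larger dimension. They lie in no maximal one.

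Suppose that $\operatorname{char}k=2$. The quaternion algebra $\Mat_2(K)^\Gamma$ over $K^\Gamma$ contains an element $j$ whose square $f$ is a non-square of $K^\Gamma$. Indeed, in a division algebra any non-central element with central square will do, and in the split case we take a companion matrix. As $K/K^\Gamma$ is separable, $f$ is not a square in $K$. Choose $b\in K^\Gamma$ with $b^2/f\notin k_s$. The classes of
\[
1,\quad j,\quad b+j,\quad f+bj
\]
form a $\Gamma$-stable subgroup $V\subset\PGL_2(K)$ of order four. As points of the projective line $\PP(K\oplus Kj)$, they have cross-ratio $b^2/f$.

The vertical group of a maximal subgroup is conjugate to $\Gm$, to some $N_{f'}$, or to $\PGL_2(k_s)$. The first two have no subgroup of order four. If $V$ were conjugate into $\PGL_2(k_s)$, suitable representatives of its elements would span a plane over $k_s$, and the cross-ratio would lie in $k_s$. So $V$ lies in no maximal subgroup.

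Finally, suppose that $\operatorname{char}k\neq2$ and that $\Gamma$ fixes no point of $\PP^1(K)$. Let $G$ be an algebraic subgroup of $\Bir(S)$. By Proposition~\ref{small}(1), we may enlarge $G$ so that $F(G)\neq1$. If $F(G)$ is irreducible, Proposition~\ref{unique} applies. Otherwise $F(G)$ has two fixed points by Proposition~\ref{small}(2), and we may assume that $G$ is of quadratic type by Lemma~\ref{saturate}.

Choose a $\Gamma$-stable subgroup $E'\subset A_L$, maximal among those for which $\xi(G)$ extends to $E'\Gamma$. Let $G'\supset G$ be a corresponding group. If $\iota\in E'$, then $F(G')$ contains $F_L$ and exchanges its two fixed points. So it is irreducible, and $G'$ lies in a maximal subgroup by Proposition~\ref{unique}. If $\iota\notin E'$, then $\xi(G')$ is primitive, and $L^{E'\Gamma}$ is a field because $\Gamma$ fixes no point of $\PP^1(K)$. So $G'$ is maximal by Proposition~\ref{key}.
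\end{proof}

\begin{thebibliography}{Fon24}

\bibitem[Ati57]{Atiyah} M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[Bea10]{Beauville} A.~Beauville, \emph{Finite subgroups of $\PGL_2(K)$}, Contemp. Math. \textbf{522} (2010), 23--29.

\bibitem[Bla09]{Blanc} J.~Blanc, \emph{Sous-groupes alg\'ebriques du groupe de Cremona}, Transform. Groups \textbf{14} (2009), 249--285.

\bibitem[Bri22]{Brion} M.~Brion, \emph{On models of algebraic group actions}, Proc. Indian Acad. Sci. Math. Sci. \textbf{132} (2022); arXiv:2202.04352.

\bibitem[Fon23]{Fong} P.~Fong, \emph{Algebraic subgroups of the group of birational transformations of ruled surfaces}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023), Article 13.

\bibitem[Fon24]{FongConn} P.~Fong, \emph{Connected algebraic groups acting on algebraic surfaces}, Ann. Inst. Fourier \textbf{74} (2024), 545--587.

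\bibitem[Har77]{Hartshorne} R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem[LPU23]{LPU} A.~Lonjou, P.~Przytycki and C.~Urech, \emph{Finitely generated subgroups of algebraic elements of plane Cremona groups are bounded}, arXiv:2307.01334.

\bibitem[Mar71]{Maruyama} M.~Maruyama, \emph{On automorphism groups of ruled surfaces}, J. Math. Kyoto Univ. \textbf{11} (1971), 89--112.

\bibitem[SZ21]{SZ} J.~Schneider and S.~Zimmermann, \emph{Algebraic subgroups of the plane Cremona group over a perfect field}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021).

\bibitem[Ser79]{Serre} J.-P. Serre, \emph{Local Fields}, Springer, 1979.

\bibitem[Ser80]{Trees} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Zar14]{Zarhin} Yu.~G. Zarhin, \emph{Theta groups and products of abelian and rational varieties}, Proc. Edinb. Math. Soc. (2) \textbf{57} (2014), 299--304.

\end{thebibliography}

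\end{document}
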